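\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dm}{{\diamond}}
\newcommand{\Cu}{{\cup}}
\newcommand{\Ca}{{\cap}}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\AOB}{\mathcal{AOB}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathbb I}
\newcommand{\bu}{\mathbf u}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Cyclotomic oriented Brauer categories]{A short proof of the tensor product categorification theorem for cyclotomic oriented Brauer categories}
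\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Rui and Song proved that the locally finite dimensional modules over a cyclotomic oriented Brauer category categorify, in the sense of Losev and Webster, the tensor product of an integrable lowest weight module and an integrable highest weight module. We give a short proof, valid for all parameters and in every characteristic. The Grothendieck group, the linkage principle and the stratification are all deduced from two short exact sequences of functors, by means of the transpose of the standardization functor.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of any characteristic $p\ge 0$. Lie algebras and Grothendieck groups have complex coefficients, and everything else is linear over $\Bbbk$.

Let $\ell\ge 1$, and let $\bu=(u_1,\dots,u_\ell)$ and $\bu'=(u'_1,\dots,u'_\ell)$ be arbitrary elements of $\Bbbk^\ell$. To these parameters Brundan, Comes, Nash and Reynolds \cite{BCNR} attached the cyclotomic oriented Brauer category $\OB(\bu,\bu')$. The parameters also determine a Lie algebra. Put
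\[
\I=\{u_j+n,\ u'_j+n\mid 1\le j\le \ell,\ n\in\mathbb Z\}\subseteq\Bbbk,
\]
and let $\g$ be the Kac--Moody algebra with Cartan matrix $(2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1})_{i,j\in\I}$. Each $\mathbb Z$-orbit in $\I$ contributes a summand $\mathfrak{sl}_\infty$ if $p=0$, and $\widehat{\mathfrak{sl}}_p$ if $p>0$. Write $P$ for the weight lattice, $\alpha_i$ for the (linearly independent) simple roots and $\omega_i$ for the fundamental weights. With $\omega_{\bu}=\sum_j\omega_{u_j}$, let
\[
V^\dn=\tilde V(-\omega_{\bu'}),\qquad V^\up=V(\omega_{\bu})
\]
be the integrable modules of lowest weight $-\omega_{\bu'}$ and of highest weight $\omega_{\bu}$.

\begin{Theorem}[Gao--Rui--Song {\cite[Theorem 1.1]{GRS2}}]\label{main}
If $A$ is the locally unital algebra of $\OB(\bu,\bu')$, then the category $A\text{\rm-lfdmod}$ of locally finite dimensional left $A$-modules is a tensor product categorification of $V^\dn\otimes V^\up$ in the sense of Definition~\ref{tpc}.
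\end{Theorem}

The theorem was predicted in \cite{BCNR} for $\Bbbk=\mathbb C$. Brundan \cite{Br} proved it for $\ell=1$, following work of Reynolds \cite{Re}. The proof in \cite{GRS2} first stratifies $A$-lfdmod by numbers of strands. This uses the theory of weakly triangular categories \cite{GRS1}, which also supplies filtrations of projective modules and BGG reciprocity. To reach the order required by the theorem, Gao, Rui and Song then compute the characters of standardized cell modules as sums over paths of multipartitions, derive a linkage principle by comparing paths, and stratify a second time. They point out another route, which combines the isomorphism between generalized cyclotomic quotients of Heisenberg categories and of Kac--Moody $2$-categories \cite{BSW} with Webster's results on the latter \cite{We}. Webster's construction has recently been revisited by Lee \cite{Le}, using the nondegeneracy of Kac--Moody $2$-categories.

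Our proof runs as follows. There is an exact functor $\Delta$ from modules over tensor products of degenerate cyclotomic Hecke algebras to $A$-modules. The last axiom of a tensor product categorification asks for two short exact sequences, which say that $\Delta$ respects the coproduct of $\g$. We prove these first, by bending one strand, and derive the rest from them. The tool is the transpose $\theta$ of $\Delta$, the map between Grothendieck groups of projective modules defined by
\[
\langle\theta[R],M\rangle=\dim\Hom_A(R,\Delta M).
\]
This definition needs no filtration of $R$. The map $\theta$ is unitriangular, and adjunction shows that it is an isomorphism of $\g$-modules onto $V^\dn\otimes V^\up$. The linkage principle then reduces to the fact that a monomial in the Chevalley generators, applied to the tensor product of the lowest and highest weight vectors, expands triangularly. We therefore need no theory of weakly triangular categories, no duality or cellular structure, and no multipartitions or characters, and we stratify only once.

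Besides generalities on modules, we quote three things, all of which are also inputs to \cite{GRS2}. They are the basis theorem of \cite{BCNR}, the categorification of a single highest weight module by Hecke algebras, and the standard passage from an affine Hecke action to a $2$-representation \cite{BK,Ro1,BD}. Several of the steps that we prove have precedents. The short exact sequences, and the maps in them, are those of \cite[\S3.1]{GRS2}, and go back to \cite{Re,Br} in level one. The induction in Lemma~\ref{S} is the usual one for triangular bases \cite{BS,GRS1}, and Lemma~\ref{morita} is in \cite[\S2]{GRS2}. Building projectives by applying functors to a projective standard module is a classical device from category $\mathcal O$; compare \cite{LW,We}, and \cite{GR} for a related weight estimate in the unoriented case.

Section~2 constructs $\Delta$. Section~3 establishes the exact sequences and their consequences. In Section~4 we state the axioms and check them.

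\section{Cyclotomic oriented Brauer categories}

\subsection{The category $\AOB$}
A \emph{word} is a finite sequence $a$ of letters $\up,\dn$, and $|a|$ is its length. The symbol $\dm$ stands for either letter, and $\dm^*$ for the other one. An oriented Brauer diagram $a\to b$ joins in pairs the letters of $a$, at the bottom, and of $b$, at the top, by compatibly oriented strands. It may also contain closed loops. A strand is a \emph{cap} if both of its ends are at the bottom, a \emph{cup} if both are at the top, and \emph{vertical} otherwise. Diagrams with the same matching and the same number of loops are identified. Their linear combinations are the morphisms of a strict monoidal category $\OB$, in which $gh$ is $g$ on top of $h$, and $g\otimes h$ is $g$ to the left of $h$. We write $s$, $\Cu$ and $\Ca$ for a single crossing, cup and cap of any orientation.

The monoidal category $\AOB$ is obtained from $\OB$ by adjoining a \emph{dot} $x:\up\to\up$ with the relation $(1\otimes x)s=s(x\otimes 1)+1$. The dot on $\dn$, also written $x$, is $(\Ca\otimes1)(1\otimes x\otimes 1)(1\otimes\Cu)$. With $x_1=x\otimes 1$ and $x_2=1\otimes x$ we have
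\begin{gather}
x_2s-sx_1=1\ \text{ on }\up\up,\qquad x_2s-sx_1=-1\ \text{ on }\dn\dn,\label{r1}\\
x_2s-sx_1=x_1s-sx_2=\pm\Cu\Ca\qquad(+\text{ on }\dn\up,\ -\text{ on }\up\dn),\label{r2}\\
\Ca x_1=\Ca x_2,\qquad x_1\Cu=x_2\Cu.\label{r3}
\end{gather}
Indeed, for $\Ca:\dn\up\to\emptyset$ and $\Cu:\emptyset\to\up\dn$, \eqref{r3} restates the definition of the downward dot. Rotating the defining relation and its conjugate by $s$ with this cup and cap gives \eqref{r1}, and \eqref{r2} on $\dn\up$. Multiplying by $s$ on both sides gives \eqref{r2} on $\up\dn$. Thus $s$ anticommutes with $x_1-x_2$ on $\up\dn$, which yields \eqref{r3} in the other orientation. From now on, diagrams may carry dots.

\subsection{The category $\OB(\bu,\bu')$}
Put $f(u)=\prod_j(u-u_j)$ and $f'(u)=\prod_j(u-u'_j)$, and expand $f'(u)/f(u)=1+\sum_{k\ge1}\delta_ku^{-k}$. The category $\OB(\bu,\bu')$ is the quotient of $\AOB$ by the right tensor ideal which imposes the following relations at the left edge of a diagram: $f(x)=0$ on $\up$, and a clockwise loop with $k-1$ dots equals $\delta_k$. Its algebra is
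\[
A=\bigoplus_{a,b}1_bA1_a,\qquad 1_bA1_a=\Hom_{\OB(\bu,\bu')}(a,b).
\]
An $A$-module $N$ is a left module with $N=\bigoplus_a1_aN$. It is \emph{locally finite dimensional} if every $1_aN$ is finite dimensional.

A \emph{shape} $a\to b$ is the matching of an oriented Brauer diagram $a\to b$, together with an integer in $\{0,\dots,\ell-1\}$ for each strand. A diagram has this shape if it has no loops, realizes the matching, and carries the prescribed number of dots anywhere on each strand. A \emph{transversal} of a set of shapes is a choice of one diagram of each shape.

\begin{Theorem}[{\cite[Theorem 1.5, Remark 1.6]{BCNR}}]\label{bcnr}
The dimension of $1_bA1_a$ is the number of shapes $a\to b$. Moreover, $f'(x)=0$ on $\dn$ at the left edge.
\end{Theorem}

\begin{Lemma}\label{transversal}
Every transversal of the shapes $a\to b$ is a basis of $1_bA1_a$.
\end{Lemma}

\begin{proof}
Modulo diagrams with fewer dots, \eqref{r1}--\eqref{r3} let dots slide freely along strands and loops, out of the way of any local move in $\OB$. So a diagram can be redrawn at will, keeping the number of dots on each component. A loop can then be moved to the left edge and replaced by a scalar. A strand with at least $\ell$ dots can be pulled to the left edge, where $f(x)=0$ or $f'(x)=0$ lowers the number of dots. By induction on the number of dots, a transversal spans. By Theorem~\ref{bcnr} it is a basis.
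\end{proof}

\subsection{Quotient algebras}
For $n\in\mathbb N$ let $1_n=\sum_{|a|=n}1_a$ and $I_n=\sum_{m<n}A1_mA$. Define
\[
B_n=1_n(A/I_n)1_n,\qquad B=\bigoplus_nB_n,\qquad S=\bigoplus_n(A/I_n)1_n,\qquad \Delta=S\otimes_B-.
\]
Here $S$ is an $(A,B)$-bimodule. Note that $B_0=\Bbbk$ and $\Delta B_0=A1_\emptyset$.

Call a shape \emph{straight} if its vertical strands have no dots and occur in the same order at the top and at the bottom. Fix transversals $Y(b,c)$ of the straight capless shapes $c\to b$, and $X(c,a)$ of the straight cupless shapes $a\to c$, with $X(a,a)=\{1_a\}$.

\begin{Lemma}\label{S}
\begin{enumerate}
\item Every transversal of the capless shapes $a\to b$ maps to a basis of $1_bS1_a$.
\item As a right $B$-module, $1_bS=\bigoplus_c\bigoplus_{y\in Y(b,c)}yB$, with $yB\cong 1_cB$. Hence $\Delta$ is exact, and it takes finite dimensional modules to locally finite dimensional ones.
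\end{enumerate}
\end{Lemma}

\begin{proof}
Choose any such transversals $C(b,a)$, for all $a$ and $b$. A shape amounts to its caps together with what is left when they are deleted. So the products
\[
gz,\qquad g\in C(b,c),\ z\in X(c,a),
\]
form a basis of $A$ by Lemma~\ref{transversal}. Those with $|c|<n$ lie in $I_n$, and we claim that they span it. This is clear for $n=0$. In general $I_n$ is spanned by products $vw$ in which the target of $w$ has length less than $n$. After expanding $w$ in the basis and absorbing the capless factor into $v$, we may assume that $w\in X(c,a)$ with $|c|<n$. Now expand $v:c\to b$. The terms in $C(b,c)$ contribute basis elements of the required kind. The other terms factor through words shorter than $c$, so they contribute elements of $I_{n-1}$. The claim follows by induction, and the case $n=|a|$ gives (1).

The products $yh$ with $y\in Y(b,c)$, $h\in C(c,a)$ and $|c|=|a|$ form a transversal of the capless shapes $a\to b$. Since $1_cB1_a=1_cS1_a$ for $|c|=|a|$, (2) follows from (1).
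\end{proof}

\subsection{Degenerate cyclotomic Hecke algebras}
Let $H_n^\up$ be generated by commuting elements $x_1,\dots,x_n$ and the symmetric group $\mathfrak S_n=\langle s_1,\dots,s_{n-1}\rangle$, with the relations
\[
x_{k+1}s_k-s_kx_k=1,\qquad x_js_k=s_kx_j\quad(j\ne k,k+1),\qquad f(x_1)=0.
\]
Define $H_n^\dn$ in the same way, with $-1$ in the first relation and $f'$ in the last. Thus $H_n^\up$ is the degenerate cyclotomic Hecke algebra with parameters $\bu$, and changing the signs of the $x_k$ identifies $H_n^\dn$ with the one with parameters $-\bu'$. Put $H^\dm=\bigoplus_nH_n^\dm$.

Left and right multiplication by $x_{n+1}$ on $H^\dm_{n+1}$ give endomorphisms of restriction and of induction along $H_n^\dm\subseteq H_{n+1}^\dm$. For $i\in\Bbbk$, their generalized $i$-eigenspaces are $i$-restriction and $i$-induction. We write
\[
E_i^\up=i\text{-res},\quad F_i^\up=i\text{-ind}\quad\text{for }H^\up,\qquad\quad
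E_i^\dn=i\text{-ind},\quad F_i^\dn=i\text{-res}\quad\text{for }H^\dn.
\]
For any of our algebras $C$, let $K(C)$ be the complexified Grothendieck group of finitely generated projective $C$-modules, and let $C$-fdmod be the category of finite dimensional $C$-modules.

\begin{Theorem}\label{hecke}
\begin{enumerate}
\item The elements $x_1^{k_1}\cdots x_n^{k_n}w$, with $0\le k_j<\ell$ and $w\in\mathfrak S_n$, form a basis of $H_n^\dm$. The right $H_n^\dm$-module $H_{n+1}^\dm$ is free, and all eigenvalues of the $x_k$ lie in $\I$.
\item The functors $E_i^\dm$ and $F_i^\dm$ are biadjoint. For $i\in\I$ they are the functors of a categorical $\g$-action on $H^\dm\text{\rm-fdmod}$. There is an isomorphism $K(H^\dm)\cong V^\dm$ taking $[H_0^\dm]$ to the highest weight vector if $\dm=\up$, and to the lowest weight vector if $\dm=\dn$.
\end{enumerate}
\end{Theorem}

This is the degenerate form of the theorem of Ariki and Grojnowski. See \cite[Chapters 7--9]{K} for parameters in one $\mathbb Z$-orbit. In general, $H_n^\up$ is a cyclotomic quiver Hecke algebra by \cite{BK} and \cite[\S3.2]{Ro1}, so that \cite{KK} and \cite[Theorem 4.25]{Ro2} apply. The case $\dm=\dn$ is the case $\dm=\up$ for the parameters $-\bu'$, twisted by $i\mapsto -i$ and the Chevalley involution.

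\subsection{Induction and restriction functors}
The endomorphism $g\mapsto g^\dm=g\otimes1_\dm$ of $A$ sends $I_n$ into $I_{n+1}$, so it descends to $B$ and to $S$. For a left module $N$ and a right module $W$ over $A$ or $B$, set
\[
{}_\dm N=\bigoplus_a1_{a\dm}N,\qquad W_\dm=\bigoplus_aW1_{a\dm},
\]
with $g$ acting as $g^\dm$. Multiplication by the dot on the last strand is an endomorphism $x$ of each of these modules.

\begin{Lemma}\label{morita}
The algebra $B$ is Morita equivalent to $H^\dn\otimes H^\up$. The equivalence takes $M\mapsto{}_\dm M$ and $M\mapsto B_\dm\otimes_BM$, with their endomorphisms $x$, to restriction and induction in the factor $H^\dm$, with their endomorphisms $x_{n+1}$.
\end{Lemma}

\begin{proof}
Crossing oppositely oriented strands gives an isomorphism $\sigma_a$ from any word $a$ to a word $\dn^r\up^t$. In $B$ there are no nonzero morphisms between distinct words of this form. So $B$ is Morita equivalent to the direct sum of the algebras $1_{\dn^r\up^t}B1_{\dn^r\up^t}$.

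The right side of \eqref{r2} vanishes in $B$, so in $B$ dots pass freely through crossings of oppositely oriented strands. In particular, the dot on the first upward strand is conjugate to a dot at the left edge, and is killed by $f$. Together with \eqref{r1} and Theorem~\ref{bcnr}, this shows that dots and crossings define a homomorphism
\[
H_r^\dn\otimes H_t^\up\longrightarrow 1_{\dn^r\up^t}B1_{\dn^r\up^t}.
\]
It takes a basis to a basis by Theorem~\ref{hecke}(1) and Lemma~\ref{S}(1). Finally, dots and crossings pass through $\sigma_{\dn^r\up^t\dm}$. Conjugation by it therefore turns $h\mapsto h^\dm$ into the standard inclusion in the factor $H^\dm$, and the dot on the last strand into the last polynomial generator of that factor.
\end{proof}

Consequently $\cB=B$-fdmod carries two commuting categorical $\g$-actions, that is, an action of the sum $\g^\dn\oplus\g^\up$ of two copies of $\g$. Its functors are $E_i^\dm$ and $F_i^\dm$, and
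\begin{equation}\label{KB}
\cB=\bigoplus_{\xi\in P\times P}\cB_\xi,\qquad K(B)\cong V^\dn\boxtimes V^\up.
\end{equation}
Let $D(\lambda)$, $\lambda\in\Lambda$, be the simple $B$-modules, and let $Q(\lambda)$ be their projective covers. Write $|\lambda|=n$ if $D(\lambda)$ is a $B_n$-module, and $\wt(\lambda)=\xi$ if it lies in $\cB_\xi$. The \emph{inverse dominance order} on $P\times P$ is
\[
\xi\preceq\eta\iff \xi-\eta\in\textstyle\sum_{i\in\I}\mathbb N(\alpha_i,-\alpha_i).
\]
Each $B1_a$ arises from $B_0$ by $|a|$ inductions. So $\wt(\lambda)=(-\omega_{\bu'}+\beta,\ \omega_\bu-\gamma)$, where $\beta$ and $\gamma$ are sums of simple roots with $|\lambda|$ terms in all. Hence $\wt(\lambda)$ determines $|\lambda|$, and
\begin{equation}\label{size}
\wt(\lambda)\prec\wt(\mu)\ \Longrightarrow\ |\lambda|>|\mu|.
\end{equation}
There are finitely many $\mu$ of each size. Thus $\wt$ has finite fibres, and its image is upper finite: each element has finitely many elements above it.

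\subsection{Irreducible $A$-modules}
Let $M$ be a $B_n$-module, and let $N$ be an $A$-module with $1_mN=0$ for all $m<n$, that is, an $A/I_n$-module. By the definition of $\Delta$,
\begin{equation}\label{adj}
1_m\Delta M=0\ \ (m<n),\qquad 1_n\Delta M=M,\qquad \Hom_A(\Delta M,N)=\Hom_B(M,1_nN).
\end{equation}
Put $\Delta(\lambda)=\Delta Q(\lambda)$ and $\bar\Delta(\lambda)=\Delta D(\lambda)$. For a simple $A$-module $L$ there is a least $n$ with $1_nL\ne0$. The usual correspondence of simple modules for the idempotent $1_n\in A/I_n$ shows that $L\mapsto1_nL$ is a bijection from simple $A$-modules to simple $B$-modules, up to isomorphism. Its inverse sends $D(\lambda)$ to the unique simple quotient $L(\lambda)$ of $\bar\Delta(\lambda)$. Applying $1_{|\lambda|}$ and using \eqref{adj}, we find
\begin{equation}\label{tri}
[\bar\Delta(\mu):L(\lambda)]=\delta_{\lambda,\mu}\qquad\text{if }|\lambda|\le|\mu|.
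\end{equation}
As for any locally finite dimensional algebra \cite[\S2.2]{BD}, $L(\lambda)$ has a finitely generated projective cover $\bP(\lambda)$, the classes $[\bP(\lambda)]$ form a basis of $K(A)$, and $[N:L(\lambda)]=\dim\Hom_A(\bP(\lambda),N)$.

\section{Endofunctors and categorical actions}

\subsection{Endofunctors}
Define exact functors on $A$-modules by $EN={}_\up N$ and $FN={}_\dn N$. They preserve local finite dimensionality. Since each $1_aA1_a$ is finite dimensional, they split as $E=\bigoplus_{i\in\Bbbk}E_i$ and $F=\bigoplus_{i\in\Bbbk}F_i$ into generalized eigenspaces of $x$.

\begin{Lemma}\label{biadj}
The functors $E_i$ and $F_i$ are biadjoint. They preserve finitely generated modules and finitely generated projective modules.
\end{Lemma}

\begin{proof}
A morphism $g:c\to d$ of $\AOB$ acts as $1_a\otimes g:1_{ac}N\to1_{ad}N$. This defines a strict monoidal functor from $\AOB$ to endofunctors, with $\up\mapsto E$ and $\dn\mapsto F$. So cups and caps make $E$ and $F$ biadjoint. For $i\ne j$, the operator $x_1-x_2$ is invertible on $E_iF_j$ and on $F_jE_i$. By \eqref{r3}, the units and counits have zero components on these summands, and therefore restrict to adjunctions between $E_i$ and $F_i$. By adjunction, $E(A1_a)\cong A1_{a\dn}$ and $F(A1_a)\cong A1_{a\up}$. This gives the second assertion.
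\end{proof}

\begin{Prop}\label{ses}
For every $i\in\Bbbk$ there are exact sequences of functors on $\cB$
\begin{equation}\label{seq}
\begin{gathered}
0\to\Delta E_i^\up\to E_i\Delta\to\Delta E_i^\dn\to0,\\
0\to\Delta F_i^\dn\to F_i\Delta\to\Delta F_i^\up\to0.
\end{gathered}
\end{equation}
\end{Prop}

\begin{proof}
Consider the maps
\begin{equation}\label{bimod}
0\to S\otimes_B{}_\dm B\xrightarrow{\ \varphi\ }{}_\dm S\xrightarrow{\ \psi\ }S_{\dm^*}\to0,
\end{equation}
where $\varphi(g\otimes h)=g^\dm h$, and $\psi(g)=(1_b\otimes\Ca)\,g^{\dm^*}$ for $g:a\to b\dm$. Thus $\psi$ bends the last top endpoint down to the right. Both maps are well defined because $g\mapsto g^\dm$ descends to $S$. By the interchange law they are maps of $(A,B)$-bimodules, and $\varphi$ commutes with $x$. By \eqref{r3}, so does $\psi$. If $h\in1_{c\dm}B1_a$, then $\psi(h):a\dm^*\to c$ is zero in $S$, since its target is shorter than its source. Hence $\psi\varphi(g\otimes h)=g\psi(h)=0$.

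To prove exactness, fix $a$ and $b$. There are two kinds of capless shapes $a\to b\dm$: the last top endpoint lies either on a vertical strand or on a cup. By Lemma~\ref{S}, the space $1_b(S\otimes_B{}_\dm B)1_a$ has a basis of elements $y\otimes h$. Here $y\in Y(b,c)$, $|c|=|a|-1$, and $h$ runs over a transversal of the capless shapes $a\to c\dm$. The images $y^\dm h$ form a transversal of the shapes of the first kind. Any transversal of the second kind completes them to a basis of $1_{b\dm}S1_a$. On these remaining diagrams $\psi$ turns the last cup into a vertical strand. It thereby produces a transversal of all capless shapes $a\dm^*\to b$, which is a basis of $1_bS1_{a\dm^*}$. So \eqref{bimod} is exact.

The right $B$-module $S_{\dm^*}=S\otimes_BB_{\dm^*}$ is projective, by Lemmas~\ref{S}(2) and~\ref{morita} and Theorem~\ref{hecke}(1). Hence \eqref{bimod} stays exact when tensored with $M\in\cB$:
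\[
0\to\Delta({}_\dm M)\to{}_\dm(\Delta M)\to\Delta(B_{\dm^*}\otimes_BM)\to0.
\]
Now take generalized $i$-eigenspaces of $x$, for $\dm=\up$ and for $\dm=\dn$.
\end{proof}

\subsection{The Grothendieck group}
Pair $K(B)$ with objects of $\cB$ by $\langle[Q],M\rangle=\dim\Hom_B(Q,M)$, so that $\langle[Q(\lambda)],D(\mu)\rangle=\delta_{\lambda,\mu}$. Let $R$ be a finitely generated projective $A$-module. The function $M\mapsto\dim\Hom_A(R,\Delta M)$ is additive on exact sequences, and by \eqref{adj} it vanishes on $B_n$-modules for large $n$. So there is a unique linear map $\theta:K(A)\to K(B)$ such that
\[
\langle\theta[R],M\rangle=\dim\Hom_A(R,\Delta M)\qquad\text{for all }M\in\cB.
\]

\begin{Theorem}\label{K}
The map $\theta$ is bijective, $\theta[A1_\emptyset]=[B_0]$, and for all $i\in\Bbbk$
\[
\theta\circ[E_i]=([E_i^\dn]+[E_i^\up])\circ\theta,\qquad
\theta\circ[F_i]=([F_i^\dn]+[F_i^\up])\circ\theta.
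\]
In particular, the $[E_i]$ and $[F_i]$ with $i\in\I$ make $K(A)$ into a $\g$-module isomorphic to $V^\dn\otimes V^\up$. Moreover, $E_i=F_i=0$ for $i\notin\I$.
\end{Theorem}

\begin{proof}
By definition,
\begin{equation}\label{theta}
\theta[\bP(\lambda)]=\sum_\mu[\bar\Delta(\mu):L(\lambda)]\,[Q(\mu)].
\end{equation}
By \eqref{tri} this is $[Q(\lambda)]$ plus terms with $|\mu|<|\lambda|$, so $\theta$ is bijective. The equality $1_\emptyset\Delta M=1_\emptyset M$ says that $\theta[A1_\emptyset]=[B_0]$. By adjunction and \eqref{seq},
\begin{align*}
\langle\theta[E_iR],M\rangle=\dim\Hom_A(R,F_i\Delta M)
&=\langle\theta[R],F_i^\dn M\rangle+\langle\theta[R],F_i^\up M\rangle\\
&=\big\langle([E_i^\dn]+[E_i^\up])\theta[R],M\big\rangle,
\end{align*}
and likewise with $E$ and $F$ exchanged. The $\g$-module is now identified by \eqref{KB}. If $i\notin\I$, then $[E_i]=0$, so $E_i(A1_a)=0$ for all $a$. Hence $1_aF_iN=\Hom_A(E_i(A1_a),N)=0$ for all $N$. Thus $F_i=0$, and so is its adjoint $E_i$.
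\end{proof}

\subsection{The stratification}
\begin{Prop}\label{link}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item Some finitely generated projective $A$-module $R_\lambda$ has a finite filtration with top section $\Delta(\lambda)$ and all other sections of the form $\Delta(\mu)$, where $\wt(\lambda)\preceq\wt(\mu)$.
\item If $[\bar\Delta(\mu):L(\lambda)]\ne0$, then $\wt(\lambda)\preceq\wt(\mu)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $G=E_i$ or $F_i$, write the corresponding sequence in \eqref{seq} as
\[
0\to\Delta G^-\to G\Delta\to\Delta G^+\to0.
\]
The functors $G^+$ are precisely the $i$-induction functors. In both cases the shift of weights under $G^+$ exceeds the shift under $G^-$ by $(\alpha_i,-\alpha_i)$.

Since $Q(\lambda)$ is a summand of some $B1_a$, it is a summand of $G_n^+\cdots G_1^+B_0$ for suitable $G_1,\dots,G_n$. Put
\[
R_\lambda=G_n\cdots G_1(A1_\emptyset),\qquad
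Q^\epsilon=G_n^{\epsilon_n}\cdots G_1^{\epsilon_1}B_0\quad(\epsilon\in\{+,-\}^n).
\]
These modules are finitely generated and projective. The weight of $Q^{(+,\dots,+)}$ is $\wt(\lambda)$, so every $Q^\epsilon$ lies in some $\cB_\eta$ with $\wt(\lambda)\preceq\eta$. Start from $A1_\emptyset=\Delta B_0$ and apply the exact sequences $n$ times. This filters $R_\lambda$ by the modules $\Delta Q^\epsilon$, with $\epsilon=(+,\dots,+)$ at the top. Splitting each $Q^\epsilon$ into indecomposables proves (1).

The module $R_\lambda$ maps onto $L(\lambda)$, so it has $\bP(\lambda)$ as a summand. Also $\theta[R_\lambda]=\sum_\epsilon[Q^\epsilon]$ by Theorem~\ref{K}. Therefore
\[
[\bar\Delta(\mu):L(\lambda)]\le\dim\Hom_A(R_\lambda,\bar\Delta(\mu))=\sum_\epsilon\dim\Hom_B(Q^\epsilon,D(\mu)),
\]
and (2) follows.
\end{proof}

We recall the terminology of \cite[\S3]{BS}. A category $\cC$ is \emph{Schurian} if it is equivalent to the category of locally finite dimensional modules over a locally finite dimensional locally unital algebra. Suppose that its simple objects are $L(\lambda)$, $\lambda\in\Lambda$, and that $\wt$ is a map from $\Lambda$ to a poset, with finite fibres and upper finite image. Let $\cC_{\preceq\xi}$ consist of the objects all of whose simple subquotients have weight $\preceq\xi$, and define $\cC_{\prec\xi}$ similarly. The \emph{stratum} $\cC_\xi$ is the Serre quotient $\cC_{\preceq\xi}/\cC_{\prec\xi}$. The \emph{standardization functor} is the left adjoint of the quotient functor. It takes indecomposable projective objects to \emph{standard} objects, and simple objects to \emph{proper standard} objects.

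Given a sign $\varepsilon(\xi)$ for each $\xi$, let $\Delta_\varepsilon(\lambda)$ be the standard object labelled by $\lambda$ if $\varepsilon(\wt(\lambda))=+$, and the proper standard object otherwise. Then $\cC$ is \emph{upper finite fully stratified} if, for all $\varepsilon$ and $\lambda$, some projective object has a finite filtration with top section $\Delta_\varepsilon(\lambda)$ and other sections $\Delta_\varepsilon(\mu)$, where $\wt(\lambda)\preceq\wt(\mu)$.

\begin{Theorem}\label{strat}
The category $\cC=A\text{\rm-lfdmod}$ is upper finite fully stratified with respect to $\wt:\Lambda\to P\times P$. Its strata are equivalent to the categories $\cB_\xi$, in such a way that the standardization functors become the restrictions of $\Delta$.
\end{Theorem}

\begin{proof}
If $\xi\notin\wt(\Lambda)$, then $\cC_\xi$ and $\cB_\xi$ are both zero. So let $\xi=\wt(\lambda)$ and $n=|\lambda|$. Take $0\ne N\in\cC_{\preceq\xi}$ and the least $m$ with $1_mN\ne0$. Let $v\ne0$ lie in the summand of weight $\eta$ of the $B_m$-module $1_mN$. A simple quotient of $Av$ is some $L(\mu)$ with $|\mu|=m$ and $\wt(\mu)=\eta$, so $\eta\preceq\xi$. By \eqref{size}, either $m>n$, or $m=n$ and $\eta=\xi$.

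It follows that $N\mapsto1_nN$ is an exact functor $\cC_{\preceq\xi}\to\cB_\xi$ which kills exactly the objects of $\cC_{\prec\xi}$. By Proposition~\ref{link}(2) and exactness, $\Delta$ maps $\cB_\xi$ into $\cC_{\preceq\xi}$. By \eqref{adj} it is left adjoint to $N\mapsto1_nN$, and the unit is an isomorphism. So $1_n$ kills the kernel and cokernel of the counit $\Delta(1_nN)\to N$, which therefore becomes an isomorphism in $\cC_\xi$. This proves the second assertion.

In particular, the standard and proper standard objects are the $\Delta(\mu)$ and $\bar\Delta(\mu)$. Applying $\Delta$ to a composition series of $Q(\mu)$ filters $\Delta(\mu)$ by proper standard objects of the same weight, with $\bar\Delta(\mu)$ at the top. Hence, for every $\varepsilon$, the filtration of $R_\lambda$ in Proposition~\ref{link}(1) refines to one of the required kind.
\end{proof}

\section{Proof of Theorem~\ref{main}}

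For a Schurian category $\cC$, write $K(\cC)$ for the complexified Grothendieck group of its finitely generated projective objects. A \emph{nilpotent categorical $\g$-action} on $\cC$ \cite[Definition~4.25]{BD} consists of
\begin{itemize}
\item[(a)] a decomposition $\cC=\prod_{\kappa\in P}\cC^\kappa$,
\item[(b)] biadjoint endofunctors $E_i$ and $F_i$, for $i\in\I$,
\item[(c)] a strict monoidal functor $i\mapsto E_i$ from the quiver Hecke category of $\g$ to endofunctors of $\cC$; that is, natural transformations $y:E_i\to E_i$ and $\tau:E_iE_j\to E_jE_i$ satisfying the quiver Hecke relations,
\end{itemize}
subject to two conditions:
\begin{itemize}
\item[(d)] the $[E_i]$ and $[F_i]$ make $K(\cC)$ into an integrable $\g$-module with weight spaces $K(\cC^\kappa)$,
\item[(e)] $y$ is nilpotent on $E_iN$ whenever $N$ is finitely generated.
\end{itemize}
By Rouquier's ``control by $K_0$'', in the form \cite[Theorem 4.27]{BD}, such an action makes $\cC$ into a $2$-representation of the Kac--Moody $2$-category $\mathfrak U(\g)$.

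For (c) we use the Brundan--Kleshchev--Rouquier formulas \cite[\S3]{BK}, \cite[\S3.2]{Ro1}. The degenerate affine Hecke algebra $AH_d$ is defined like $H_d^\up$, without the relation $f(x_1)=0$.

\begin{Theorem}[\cite{BK,Ro1}]\label{bkr}
There are power series $\phi_{i,j}$ and $\chi_{i,j}$ in two variables, for $i,j\in\I$, with the following property. Take a finite dimensional $AH_d$-module on which the $x_k$ have eigenvalues in $\I$. On the simultaneous generalized eigenspace for $(i_1,\dots,i_d)$, put
\[
y_k=x_k-i_k,\qquad
\tau_k=s_k\,\phi_{i_k,i_{k+1}}(y_k,y_{k+1})+\chi_{i_k,i_{k+1}}(y_k,y_{k+1}).
\]
These operators, together with the projections onto the eigenspaces, satisfy the relations of the quiver Hecke algebra of $\g$.
\end{Theorem}

The following is the definition of \cite[Definition 3.2, Remark 3.6]{LW}, as adapted in \cite[\S4]{GRS2}.

\begin{Defn}\label{tpc}
A \emph{tensor product categorification} of $V^\dn\otimes V^\up$ is a category $\cC$ with the following structure.
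\begin{itemize}
\item[(TPC1)] It is Schurian, and its simple objects are labelled by a set $\Lambda$ indexing a basis of $V^\dn\otimes V^\up$.
\item[(TPC2)] It carries a nilpotent categorical $\g$-action, with functors $E_i$ and $F_i$, which makes it a $2$-representation of $\mathfrak U(\g)$.
\item[(TPC3)] It is upper finite fully stratified with respect to a map from $\Lambda$ to $(P\times P,\preceq)$.
\item[(TPC4)] The category $\gr\cC=\bigoplus_\xi\cC_\xi$ carries a categorical $(\g^\dn\oplus\g^\up)$-action, with functors $E_i^\dm$ and $F_i^\dm$. The complexified Grothendieck group of its projective objects is isomorphic to $V^\dn\boxtimes V^\up$, and the stratum at $(-\omega_{\bu'},\omega_\bu)$ is the category of finite dimensional vector spaces.
\item[(TPC5)] The sum $\Delta$ of the standardization functors fits into the exact sequences \eqref{seq} for all $i\in\I$.
\end{itemize}
\end{Defn}

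\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC=A$-lfdmod. It is Schurian by Theorem~\ref{bcnr}. The set $\Lambda$ labels its simple objects, and it indexes the basis $[Q(\lambda)]$ of $V^\dn\otimes V^\up$. This is (TPC1). Theorem~\ref{strat} gives (TPC3). It also identifies $\gr\cC$ with $\cB$ and the standardization functor with $\Delta$. So (TPC4) follows from \eqref{KB} and $B_0=\Bbbk$, and (TPC5) is Proposition~\ref{ses}. For (TPC2) we check (a)--(e).

(a) Call the sum of the two components of $\wt(\lambda)$ the \emph{total weight} of $\lambda$. Comparable elements of $P\times P$ have the same sum. By Proposition~\ref{link} and the exactness of $\Delta$, all simple subquotients of $R_\lambda$ therefore have the total weight of $\lambda$. The same holds for its summand $\bP(\lambda)$. So $\Hom_A(\bP(\mu),\bP(\lambda))=0$ if the total weights differ. It follows that $\cC=\prod_\kappa\cC^\kappa$, where $\cC^\kappa$ consists of the modules whose simple subquotients all have total weight $\kappa$; see \cite[\S2.2, (L9)--(L10)]{BD}.

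(b) This is Lemma~\ref{biadj}.

(c) We have $1_aE^dN=1_{a\up^d}N$. Number the last $d$ strands from right to left. By \eqref{r1}, their dots and the negatives of their crossings make this space into an $AH_d$-module. The eigenvalues lie in $\I$ by Theorem~\ref{K}, so Theorem~\ref{bkr} applies. The resulting operators commute with the action of $A$ on $E^dN$ and are natural in $N$. The formulas for $y_k$ and $\tau_k$ involve only the strands $k$ and $k+1$, and do not otherwise depend on $k$ or $d$. Hence they come from natural transformations $y=x-i:E_i\to E_i$ and $\tau:E_iE_j\to E_jE_i$ satisfying the quiver Hecke relations.

(d) By Theorem~\ref{K}, $K(\cC)\cong V^\dn\otimes V^\up$, which is integrable. By \eqref{theta} and Proposition~\ref{link}(2), the basis vector $[\bP(\lambda)]$ is a weight vector, and its weight is the total weight of $\lambda$.

(e) If $N$ is finitely generated, then so is $E_iN$, by Lemma~\ref{biadj}. Some power of the endomorphism $y=x-i$ kills a finite set of generators, and hence is zero.
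\end{proof}

\end{document}
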